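\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\def\K{{\mathbb K}}
\def\SG{{\mathfrak S}}
\def\Sym{{\bf Sym}}
\def\PBT{{\bf PBT}}
\def\FQSym{{\bf FQSym}}
\def\G{{\bf G}}
\def\Lie{{\rm Lie}}
\def\PL{{\rm PL}}
\def\des{{\rm des}}
\def\Aut{{\rm Aut}}
\def\ca{{\bf ca}}
\def\cT{{\sf c}_T}
\def\HH{{\mathcal H}}
\def\FF{{\mathcal F}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\six}[1]{\begin{tikzpicture}[scale=.55,baseline=4pt]
\draw (-.8,0)--(0,0) (1,0)--(1.8,0) #1;
\draw[fill=white] (0,0) circle (4pt) (1,1) circle (4pt) (1.8,0) circle (4pt);
\fill (1,0) circle (4pt) (0,1) circle (4pt) (-.8,0) circle (4pt);
\end{tikzpicture}}

\title[Four-term relations and Lie idempotents]{Four-term relations, bicolored
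trees,\\ and the Lie idempotents of the descent algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the expansions of all the Lie idempotents of the descent algebra
on the PBW basis of the Lie module. A Lie element lies in the descent algebra
exactly when its coefficients are given by a function on bicolored trees
satisfying a four-term relation. The Catalan idempotents and their known
refinements are the simplest solutions, and we construct new multiplicity-free
ones. We also find which coefficients are forced to be equal, both in the
descent algebra and in the Loday-Ronco algebra, and prove conjectures of
Foissy, Menous, Novelli and Thibon, and of Chapoton.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Lie idempotent} is an element of $\K\SG_n$ whose action on words of
length $n$ is a projection onto the Lie polynomials \cite{Re}. The classical
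examples, due to Dynkin, Solomon and Klyachko, lie in the descent algebra, and
the theory of noncommutative symmetric functions identifies the Lie idempotents
of this algebra with its suitably normalized primitive elements \cite{NCSF1}.
When such an idempotent is written on the ribbon basis, one sees that it is in
the descent algebra, but not that it is a Lie element. On a basis of the Lie
module, the difficulty is reversed.

The Poincar\'e-Birkhoff-Witt (PBW) basis of the Lie module \cite{ST} consists
of labelled binary trees. Bandiera and Sch\"atz \cite{BS} expanded Solomon's
idempotent on it. Foissy, Menous, Novelli and Thibon \cite{FMNT} then showed
that the Catalan idempotents of \cite{MNT} are the sums of the whole basis,
each tree being weighted by its numbers of left and right edges. They also
attached a bicolored free tree to each binary tree, and proved that in a Lie
element of the descent algebra, the coefficient depends only on this free tree.
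This necessary condition ceases to be sufficient in degree~$6$. The most
general sufficient condition known was found later by Menous, Novelli and
Thibon \cite{MNT2}: any function of the multiset of lengths of the right
branches will do. This gives one dimension for each partition of $n-1$, in a
space whose dimension is asymptotic to $2^n/n$.

Our main result, Theorem~\ref{th:main}, is a necessary and sufficient
condition. The function on bicolored trees has to satisfy one four-term
relation for each way of closing a cycle of length four, and nothing else. The
expansions of \cite{FMNT,MNT2} follow in a few lines, together with new
idempotents which are multiplicity-free sums of basis elements
(Section~\ref{sec:free}).

We then answer the question which led in \cite{FMNT} to the LR-classes and the
L-classes of binary trees: which basis elements are forced to have the same
coefficient? For the descent algebra, the answer is exactly the LR-classes
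(Theorem~\ref{th:LR}). This implies that $P$-partition enumerators distinguish
the posets of height one which are trees, a case of a question of Hasebe and
Tsujie \cite{HT,ADM}. For the Loday-Ronco algebra, the answer is exactly the
L-classes, as conjectured in \cite{FMNT} (Theorem~\ref{th:L}). The Appendix
proves a conjecture of Chapoton \cite{Cha2} on the existence of a series of
rooted trees, and gives its PBW expansion.

Our main tool is the pairing between Lie elements and oriented trees, which is
classical \cite{MR,SW}, and is used for rooted forests in \cite{MNT2}. The
cycle relation which it satisfies is of Orlik-Solomon type. It is also what
remains of F\'eray's cyclic inclusion-exclusion \cite{Fe} once disconnected
graphs are discarded, and F\'eray's description of the linear relations between
the quasi-symmetric functions of bipartite graphs is a close relative of
Theorem~\ref{th:main}. The description of the L-classes rests on the
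\'Ecalle-Chapoton conjecture, of which we give a short proof
(Theorem~\ref{th:EC}). \'Ecalle's manuscript \cite{Ec}, which announces exact
dimension formulas for a filtration by alternality, may well contain this last
statement in another language, and we claim no priority for it.

\section{Background}

\subsection{Two subalgebras of $\FQSym$}

Let $\K$ be a field of characteristic $0$, and $[n]=\{1,\dots,n\}$.
Permutations are regarded as words, and $\sigma$ is identified with
$\G_\sigma\in\FQSym$. We write $F_\sigma$ for the coefficient of $\sigma$ in
$F\in\K\SG_n$, $\des(\sigma)$ for the number of descents of $\sigma$, and $s_i$
for the exchange of the letters $i$ and $i+1$.

The descent algebra $\Sym_n$ is the space of those $F$ for which $F_\sigma$
depends only on the descent set of $\sigma$. The component $\PBT_n$ of the
Loday-Ronco algebra is the space of those $F$ for which $F_\sigma$ depends only
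on the shape of the decreasing binary tree of $\sigma$ \cite{LR}, that is, on
the position of the greatest letter in each factor of $\sigma$. Hence,
$F_{s_i\sigma}=F_\sigma$ in each of the following cases:
\begin{align}
&F\in\Sym_n,\ \text{and $i$, $i+1$ are not adjacent in $\sigma$;}
\label{eq:sym}\\
&F\in\PBT_n,\ \text{and a greater letter separates $i$ and $i+1$ in $\sigma$.}
\label{eq:pbt}
\end{align}

\subsection{Lie idempotents and the preLie product}

The Lie module $\Lie(n)\subseteq\K\SG_n$ is spanned by the complete bracketings
of permutations, and $\Lie=\bigoplus_n\Lie(n)$. By \cite{NCSF1}, $\Lie\cap\Sym$
is the Lie algebra generated by the Dynkin elements
$\Psi_n=[\cdots[1,2],\dots,n]$, and the Lie idempotents of $\Sym_n$ are its
elements of degree $n$ congruent to $\Psi_n/n$ modulo brackets. Taking the
coefficient of the identity is a character of $\Sym$, equal to $1$ on $\Psi_n$.
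So $F\in\Lie(n)\cap\Sym_n$ is a Lie idempotent if and only if
\begin{equation}\label{eq:norm}
F_{12\cdots n}=1/n.
\end{equation}

The dendriform half-products of $\FQSym$ define a preLie product. For
$F'\in\K\SG_k$ and $F''\in\K\SG_{n-k}$, it reads
\begin{equation}\label{eq:prelie}
F'\triangleright F''=F'\succ F''-F''\prec F'
=\sum_{I\sqcup J=[n],\ |I|=k,\ n\in J}[F'_I,F''_J],
\end{equation}
where $F'_I$ is $F'$ with its letters renamed increasingly by those of $I$. Let
$\PL$ be the preLie algebra generated by $\G_1$. Since $\PBT$ is the dendriform
algebra generated by $\G_1$, one has $\PL\subseteq\Lie\cap\PBT$ \cite{Cha0}. We
shall also use the theorem of Chapoton and Livernet \cite{CL}: the span of
rooted trees, in which the product of $\rho'$ and $\rho''$ is the sum of the
graftings of $\rho'$ on the vertices of $\rho''$, is the free preLie algebra
generated by the one-vertex tree $\bullet$.

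\subsection{The PBW basis}

Let $T$ be a complete binary tree with $n$ leaves. We write $T=T_1\wedge T_2$
if $T_1$ and $T_2$ are its left and right subtrees. A labelling $\sigma$ of the
leaves by $[n]$ is \emph{admissible} if, in each subtree, the leftmost leaf has
the smallest label and the rightmost leaf the greatest. The corresponding
bracketings $T(\sigma)$ form the PBW basis of $\Lie(n)$ \cite{ST}. We set
\begin{equation}
\cT=\sum_{\sigma\ \rm admissible}T(\sigma),
\end{equation}
and denote by $l(T)$ and $r(T)$ the numbers of left and right edges joining two
internal nodes.

A \emph{bicolored graph} has white and black vertices, and each of its edges
joins two vertices of different colors. Bicolored trees are neither rooted nor
ordered, and are considered up to color-preserving isomorphism. For $n\ge2$,
the bicolored tree $\tau(T)$ has as white vertices the left leaves of $T$, and
as black vertices its right leaves. Each internal node of $T$ gives one edge,
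joining the leftmost and the rightmost leaf below it. Thus $\tau(T)$ has
$r(T)+1$ white and $l(T)+1$ black vertices, and the degrees of the black
vertices are the numbers of internal nodes on the maximal right branches of
$T$. This is the free tree of \cite[Sec.~6]{FMNT}, and the fibers of $\tau$ are
the \emph{LR-classes}.

\section{The Lie module and oriented trees}

\subsection{The pairing}

Let $F$ be a linear combination of permutations of a finite set $V$, and $G$ a
directed graph on $V$. A \emph{linear extension} of $G$ is a permutation $w$ in
which $i$ precedes $j$ for each arc $i\to j$. We put
\begin{equation}
\<F,G\>=\sum_{w\ \text{linear extension of}\ G}F_w .
\end{equation}
The following properties are known \cite{MR,SW,Fe}; the proofs are recalled for
convenience.

\begin{lemma}\label{lem:pair}
Let $F$ be a Lie element.

\noindent{\rm(i)} If $G$ is disconnected, then $\<F,G\>=0$.

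\noindent{\rm(ii)} Let $G$ be an oriented tree and $F=[F',F'']$, where $F'$ and
$F''$ are Lie elements on complementary sets $V'$ and $V''$. Then $\<F,G\>=0$,
unless exactly one arc joins $V'$ and $V''$. In that case,
$\<F,G\>=\pm\<F',G|_{V'}\>\<F'',G|_{V''}\>$, with the sign $+$ when this arc
starts in $V'$.

\noindent{\rm(iii)} Reversing an arc of an oriented tree $G$ changes the sign
of $\<F,G\>$.

\noindent{\rm(iv)} Let $H$ be connected, with exactly one undirected cycle $C$.
Go around $C$, and put $\varepsilon(e)=1$ or $-1$ according to whether the arc
$e$ is traversed forwards or backwards. Then
\begin{equation}\label{eq:cycle}
\sum_{e\in C}\varepsilon(e)\<F,H-e\>=0 .
\end{equation}
\end{lemma}

\begin{proof}
The pairing of the concatenation $F'F''$ with $G$ is
$\<F',G|_{V'}\>\<F'',G|_{V''}\>$ if no arc goes from $V''$ to $V'$, and $0$
otherwise. Suppose that $G$ is disconnected. Either one of the two restrictions
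is disconnected, or no arc joins them, and then $F'F''$ and $F''F'$ contribute
equally. This proves (i) by induction. Point (ii) follows, since for a tree,
both restrictions are connected only when a single arc joins them. In (iii),
the two pairings add up to $\<F,G-e\>=0$.

By (iii), reversing an arc of $C$ changes the sign of the sum \eqref{eq:cycle},
so we may assume that $C$ is a directed cycle. No word violates all the arcs of
$C$, so that by inclusion-exclusion,
$\sum_{S\subseteq C}(-1)^{|S|}\<F,H-S\>=0$. The term $S=\emptyset$ vanishes
because $H$ has no linear extension, and the terms with $|S|\ge2$ vanish
by~(i).
\end{proof}

From now on, unless otherwise stated, the edges of a graph on a set of integers
are oriented from the smaller vertex to the greater one, and we write
$f(G)=\<F,G\>$. For a triangle $i<j<k$, showing only the arcs which change,
\eqref{eq:cycle} reads
\begin{equation}\label{eq:three}
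f(ij,jk)=f(ij,ik)+f(ik,jk).
\end{equation}
If $P_\sigma$ is the path visiting $\sigma_1,\dots,\sigma_n$ in this order,
(iii) gives
\begin{equation}\label{eq:path}
F_\sigma=(-1)^{\des(\sigma)}f(P_\sigma).
\end{equation}
Thus, a Lie element is determined by its pairings with trees.

\subsection{The dual of the PBW basis}

Let $\Gamma(T(\sigma))$ be the tree $\tau(T)$ with its vertices labelled by
$\sigma$. We call these labelled trees \emph{standard}. Equivalently, a tree on
a set $V$ of integers is standard if $|V|=1$, or if it contains the edge
$\{\min V,\max V\}$ and deleting this edge leaves two standard trees.

A connected graph is \emph{alternating} if each vertex is either smaller than
all its neighbours, or greater than all of them. It is then a bicolored graph,
with sources white and sinks black. Standard trees are alternating. Every
bicolored graph has an alternating labelling, obtained by numbering the white
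vertices first.

\begin{lemma}\label{lem:straight}
Modulo the cycle relations \eqref{eq:cycle}, each tree $G$ on $[n]$ is an
integer combination of standard trees. If $G$ is alternating, only the
relations of alternating graphs $H$ are needed.
\end{lemma}

\begin{proof}
We show by induction on $|V|$ that a subtree of $G$ with vertex set $V$ can be
replaced by a combination of standard trees on $V$, the other edges being
unchanged. Let $|V|\ge2$ and $e_0=\{\min V,\max V\}$. If $e_0$ is not in $G$,
the cycle of $H=G+e_0$ lies within $V$, and its relation expresses $G$ in terms
of trees containing $e_0$. In each of them, deleting $e_0$ cuts the subtree on
$V$ into two smaller ones, to which we apply the induction hypothesis in turn.

If $G$ is alternating, $\min V$ has a greater neighbour and is therefore white.
Similarly, $\max V$ is black. So $H$ and its spanning trees are alternating.
\end{proof}

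\begin{proposition}\label{prop:dual}
For all $F\in\Lie(n)$,
\begin{equation}
F=\sum_{T(\sigma)}\<F,\Gamma(T(\sigma))\>\,T(\sigma).
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be standard. The outer bracket of $T(\sigma)$ has $1$ on its left and
$n$ on its right, and $1\to n$ is an arc of $G$. By Lemma~\ref{lem:pair}(ii),
$\<T(\sigma),G\>=0$ unless the two sides of this bracket are the components of
$G$ deprived of that arc. By induction, $\<T(\sigma),G\>$ is $1$ if
$G=\Gamma(T(\sigma))$, and $0$ otherwise. Hence, the difference of the two
sides of the formula is orthogonal to all standard trees. It vanishes by
Lemma~\ref{lem:straight} and \eqref{eq:path}.
\end{proof}

\subsection{Four-term functions}

A function $\alpha$ on the bicolored trees with $n$ vertices is a
\emph{four-term function} if
\begin{equation}\label{eq:4T}
\alpha(H-e_1)+\alpha(H-e_3)=\alpha(H-e_2)+\alpha(H-e_4)
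\end{equation}
whenever $H$ is a connected bicolored graph with $n$ vertices and a unique
cycle, of length four, with edges $e_1,e_2,e_3,e_4$ in cyclic order.

\begin{theorem}\label{th:main}
For $n\ge2$, the map
\begin{equation}
\alpha\longmapsto D_\alpha=\sum_T\alpha(\tau(T))\,\cT,
\end{equation}
where $T$ runs over the complete binary trees with $n$ leaves, is an
isomorphism from the space of four-term functions onto $\Lie(n)\cap\Sym_n$. The
Lie idempotents of the descent algebra are exactly the $D_\alpha$ such that
$\sum_T\alpha(\tau(T))=1/n$.
\end{theorem}

For example, when $n\le6$, a reflection of $H$ makes all the relations trivial,
except for
\begin{multline}
\alpha\Bigl(\six{(1,0)--(1,1)--(0,1)--(0,0)}\Bigr)
+\alpha\Bigl(\six{(0,1)--(0,0)--(1,0)--(1,1)}\Bigr)\\
=\alpha\Bigl(\six{(1,1)--(0,1)--(0,0)--(1,0)}\Bigr)
+\alpha\Bigl(\six{(0,0)--(1,0)--(1,1)--(0,1)}\Bigr).
\end{multline}
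This accounts for the subspace of codimension one found by computation in
\cite[Sec.~6.3]{FMNT}.

\section{The descent algebra in the PBW basis}

We now prove Theorem~\ref{th:main}. Recall that any two increasing labellings
of a finite poset by $[n]$ are connected by exchanges $s_i$ in which $i$ and
$i+1$ label incomparable elements.

\subsection{The relations are necessary}

\begin{lemma}\label{lem:iso}
If $F\in\Lie(n)\cap\Sym_n$, then $f(G)$ depends only on the isomorphism class
of the oriented tree $G$.
\end{lemma}

\begin{proof}
It is enough to prove that $f(s_iG)=f(G)$ when $i$ and $i+1$ are incomparable
in $G$. The linear extensions of $s_iG$ are the $s_iw$, where $w$ runs over
those of $G$. The linear extensions of $G$ in which $i$ and $i+1$ are adjacent
are permuted by $s_i$. For all the others, $F_{s_iw}=F_w$ by \eqref{eq:sym}.
\end{proof}

For such an $F$, the restriction of $f$ to alternating trees is therefore a
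function $\alpha$ of the underlying bicolored tree, and $F=D_\alpha$ by
Proposition~\ref{prop:dual}. In an alternating graph, the signs
$\varepsilon(e)$ alternate along the cycle, so that \eqref{eq:cycle} becomes
\begin{equation}\label{eq:even}
\sum_{i=1}^{2k}(-1)^i\alpha(H-e_i)=0,
\end{equation}
where $e_1,\dots,e_{2k}$ are the edges of the cycle in cyclic order. For $k=2$,
this is \eqref{eq:4T}. So every element of $\Lie(n)\cap\Sym_n$ comes from a
four-term function.

\subsection{Longer cycles}

\begin{lemma}\label{lem:alt}
Let $\alpha$ be a four-term function. Then \eqref{eq:even} holds for every
connected bicolored graph $H$ with a unique cycle, and
$\<D_\alpha,G\>=\alpha(G)$ for every alternating tree $G$.
\end{lemma}

\begin{proof}
We prove \eqref{eq:even} by induction on $k$. For $k\ge3$, let $e$ be the chord
which closes the path $e_1,e_2,e_3$ into a cycle of length four, and put
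$\alpha_{ij}=\alpha(H+e-e_i-e_j)$ for $i\le3<j$. The graph $H+e-e_i$ has the
unique cycle $e,e_4,\dots,e_{2k}$, and $H+e-e_j$ has the unique cycle
$e_1,e_2,e_3,e$. Their relations are
\begin{equation}
\alpha(H-e_i)=\sum_{j>3}(-1)^j\alpha_{ij},\qquad
\alpha(H-e_j)=-\sum_{i\le3}(-1)^i\alpha_{ij},
\end{equation}
and substituting them into \eqref{eq:even} gives $0$.

Thus, $\alpha$ and $\<D_\alpha,\cdot\,\>$ both satisfy the cycle relations of
alternating graphs. They agree on standard trees by
Proposition~\ref{prop:dual}, hence on all alternating trees by
Lemma~\ref{lem:straight}.
\end{proof}

In particular, the map $\alpha\mapsto D_\alpha$ is injective.

\subsection{The ribbon expansion}

Cut the path $P_\sigma$ at its peaks and valleys into maximal monotone runs,
having $n_1,\dots,n_s$ edges. Given complete binary trees $T_1,\dots,T_s$ with
$n_1,\dots,n_s$ internal nodes, let $\tau_\sigma(T_1,\dots,T_s)$ be the
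bicolored tree obtained by gluing each $\tau(T_i)$ to $\tau(T_{i+1})$ as
follows. We identify the rightmost leaves of $T_i$ and $T_{i+1}$ if the two
runs meet at a peak, and their leftmost leaves if they meet at a valley.

\begin{proposition}\label{prop:ribbon}
If $\alpha$ is a four-term function, the coefficient of $\sigma$ in $D_\alpha$
is
\begin{equation}\label{eq:ribbon}
(-1)^{\des(\sigma)}\sum_{T_1,\dots,T_s}
\alpha\bigl(\tau_\sigma(T_1,\dots,T_s)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that a tree $G$ contains a directed path $v_0\to\dots\to v_m$ with
$m\ge2$, and let $e_0$ be the arc $v_0\to v_m$. By \eqref{eq:cycle},
$f(G)=\sum_ef(G+e_0-e)$, the sum being over the arcs of the path. Deleting $e$
leaves two shorter directed paths. By induction, the path can be replaced by
the sum of the trees $\Gamma(T(v_0\cdots v_m))$, over all $T$ with $m$ internal
nodes. (This is the triangulation of the root polytope found in \cite{GGP}.)

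Apply this to each run of $P_\sigma$. Peaks remain sinks and valleys remain
sources, so that the resulting trees are alternating labellings of the
$\tau_\sigma(T_1,\dots,T_s)$. We conclude by \eqref{eq:path} and
Lemma~\ref{lem:alt}.
\end{proof}

The expression \eqref{eq:ribbon} depends only on the descent set of $\sigma$,
so that $D_\alpha\in\Sym_n$. For the identity permutation, it equals
$\sum_T\alpha(\tau(T))$. In view of \eqref{eq:norm}, Theorem~\ref{th:main} is
proved.

\begin{note}
No division has been used to establish the isomorphism of
Theorem~\ref{th:main}. It therefore holds over any commutative ring.
\end{note}

\section{Multiplicity-free idempotents}\label{sec:free}

\subsection{The Catalan family and its refinement}

The function which sends a bicolored tree with $p$ white and $q$ black vertices
to $a^{p-1}b^{q-1}$ is trivially a four-term function. Its value on
$\tau_\sigma(T_1,\dots,T_s)$ is the product of the $a^{r(T_i)}b^{l(T_i)}$,
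multiplied by $a$ for each peak and by $b$ for each valley. So the coefficient
of $\sigma$ in $\sum_Ta^{r(T)}b^{l(T)}\cT$ is
\begin{equation}
(-1)^{\des(\sigma)}a^{\#\rm peaks}\,b^{\#\rm valleys}\,
\ca_{n_1}(a,b)\cdots\ca_{n_s}(a,b),
\end{equation}
where the $\ca_m$ are the Narayana polynomials. This is the ribbon expansion
of the Catalan element $D^n_{a,b}$ of \cite{MNT}, and we recover the main
theorem of \cite{FMNT}.

More generally, number the cycle of $H$ so that $e_1$ and $e_2$ share a black
vertex. Then $H-e_1$ and $H-e_2$ have the same black degrees, and so do $H-e_3$
and $H-e_4$. Hence, every function of the multiset of black degrees is a
four-term function. The indicator functions of these multisets give the
elements ${\sf D}_\lambda$ of \cite{MNT2}.

\subsection{New families}

Let $p+q=n$, and let $x=\{x_1,\dots,x_q\}$ be a multiset of positive real
numbers with sum $p$, no proper nonempty part of which has an integer sum. An
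\emph{$x$-weighting} of a bicolored graph assigns positive weights to the
edges, so that the total is $1$ at each white vertex, and the totals at the
black vertices form the multiset $x$. On a tree, the weights are determined by
the totals. Let $\alpha_x(\tau)$ be the number of $x$-weightings of $\tau$.

\begin{theorem}\label{th:free}
The element $D_{\alpha_x}$ is a positive multiple of a Lie idempotent of the
descent algebra. If all the $x_i$ are congruent modulo $1$, it is a
multiplicity-free sum of elements of the PBW basis.
\end{theorem}

\begin{proof}
Consider a graph with $p$ white and $q$ black vertices, and fix an assignment
of $x$ to the black vertices. The support of a nonnegative weighting with the
prescribed totals is connected. Indeed, each of its components contains a black
vertex, and the sum of its black totals is its number of white vertices.

For $H$ as in \eqref{eq:4T}, the real weightings with these totals form a line,
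whose direction is $+1$ on $e_1,e_3$ and $-1$ on $e_2,e_4$. The nonnegative
ones form a compact segment, possibly empty. By connectedness, at most one
weight vanishes at each point of this segment, and it lies on the cycle. So if
the segment is not empty, it has two distinct endpoints. One of them is a
positive weighting of $H-e_1$ or $H-e_3$, the other one is a positive weighting
of $H-e_2$ or $H-e_4$, and no weight vanishes in between. Summing over the
assignments proves \eqref{eq:4T}.

The nonnegative weightings of the complete bipartite graph with given totals
form a nonempty polytope. The support of one of its vertices has no cycle, and
is therefore a spanning tree. Hence $\alpha_x\ne0$. By the injectivity in
Theorem~\ref{th:main}, $\sum_T\alpha_x(\tau(T))>0$, which proves the first
assertion.

Finally, let $e$ be an edge of $\tau$, and let $q_e$ be the number of black
vertices in the component of $\tau-e$ containing the black end of $e$. The
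weight of $e$ is the sum of the black totals in this component, minus its
number of white vertices. If all the $x_i$ are congruent modulo $1$, this
weight is congruent to $q_ex_1$. As it lies in $(0,1]$, it is uniquely
determined, and $\alpha_x(\tau)\le1$.
\end{proof}

For $q\ge2$, the second assertion applies to $x_i=m_i+k/q$, where $0<k<q$ is
prime to $q$, and the $m_i$ are nonnegative integers with sum $p-k$. For $k=1$,
the weights $q_e/q$ give the total $\deg(v)-1+1/q$ at a black vertex $v$, and
we find again the ${\sf D}_\lambda$. Other values of $k$ give new idempotents.

For example, take $n=7$ and $x=\{\frac83,\frac23,\frac23\}$. Then $\alpha_x$
selects the two trees obtained from the path
$\bullet\!-\!\circ\!-\!\bullet\!-\!\circ\!-\!\bullet$ by attaching two white
leaves to one and the same black vertex. One of them has black degrees
$(4,1,1)$, and the other tree with these black degrees is not selected. So
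$D_{\alpha_x}$ is not in the span of the ${\sf D}_\lambda$.

\section{The LR-classes}

The linear relations \eqref{eq:4T} might conceivably force two different
bicolored trees to have the same coefficient. This never happens.

\begin{theorem}\label{th:LR}
Two elements $T(\sigma)$ and $T'(\sigma')$ of the PBW basis have the same
coefficient in every Lie idempotent of the descent algebra if and only if
$T$ and $T'$ are in the same LR-class.
\end{theorem}

The Lie idempotents span $\Lie(n)\cap\Sym_n$, since they form the affine
hyperplane \eqref{eq:norm}. So we have to show that four-term functions
separate bicolored trees. As in \cite{HT}, we rely on unique factorization. The
additional difficulty is that the trees have no root.

\subsection{Pruning polynomials}

A \emph{leaf} of a bicolored tree is a vertex of degree one. A \emph{pruning}
of length $h$ of $\tau$ is a chain
$\tau=\tau_0\supseteq\tau_1\supseteq\dots\supseteq\tau_h$, where $\tau_i$ is
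obtained from $\tau_{i-1}$ by deleting a set of white leaves if $i$ is odd, and
a set of black leaves if $i$ is even. Give the weight $z_i$ to each vertex
deleted at step $i$, and the weight $a$ or $b$ to each white or black vertex of
$\tau_h$. Let $Z_h(\tau)$ be the sum over all prunings of the product of the
weights.

\begin{lemma}\label{lem:prune}
The coefficients of $Z_h$ are four-term functions.
\end{lemma}

\begin{proof}
This is clear for $Z_0$. Put
$(\partial_\circ\alpha)(\tau)=\sum_\ell\alpha(\tau-\ell)$, where $\ell$ runs
over the white leaves, and define $\partial_\bullet$ similarly. Then
$Z_h=e^{z_1\partial_\circ}e^{z_2\partial_\bullet}\cdots Z_0$, with $h$
exponentials. By symmetry, it suffices to show that $\partial_\circ$ preserves
\eqref{eq:4T}. A white leaf $\ell$ of $H$ contributes the relation of $H-\ell$.
Any other white leaf of a tree $H-e_i$ is a vertex $u$ of the cycle which has
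degree $2$ in $H$. It is a leaf for two consecutive values of $i$, and thus
contributes $\alpha(H-u)$ once to each side.
\end{proof}

Now let $C$ be a rooted bicolored tree. A \emph{schedule} gives to each vertex
a value in $\{1,\dots,h,\infty\}$, subject to two rules: finite values are odd
on white vertices and even on black ones, and a finite value is strictly
greater than the values of the children. A vertex of finite value $i$ has
weight $z_i$, and the other vertices have weight $a$ or $b$ according to their
color. Let $R_h(C)$ be the generating polynomial of all schedules, and $g_h(C)$
that of the schedules with only finite values. These polynomials are
homogeneous, and $g_h(C)$ involves neither $a$ nor $b$. If the $C_j$ are the
subtrees of the root, then
\begin{equation}\label{eq:R}
R_h(C)=g_h(C)+u\prod_jR_h(C_j),
\end{equation}
where $u\in\{a,b\}$ is the weight of the color of the root. Say that $C$ is
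\emph{$h$-removable} if $g_h(C)\ne0$. The $C_j$ are then $(h-1)$-removable.

\begin{lemma}\label{lem:irred}
If $C$ is $h$-removable, then $R_h(C)$ is irreducible over $\mathbb Q$.
\end{lemma}

\begin{proof}
We use induction on the size of $C$. Suppose that the root is white, the other
case being identical. Let $k\le h$ be the least integer such that $C$ is
$k$-removable, and denote by a bar the specialization $z_k=\dots=z_h=0$. Assume
that $R_h(C)=XY$, where $X$ and $Y$ are homogeneous of positive degrees. As
$g_{k-1}(C)=0$,
\begin{equation}
\bar X\,\bar Y=a\prod_jR_{k-1}(C_j),
\end{equation}
and the factors on the right are irreducible by induction. So one of $\bar X$
and $\bar Y$, say $\bar Y$, is a nonzero scalar times the product of a nonempty
family of the $R_{k-1}(C_j)$.

Now set $a=0$. Then $R_h(C)$ becomes $g_h(C)$, which is nonzero and does not
involve $b$. Hence neither $Y|_{a=0}$ nor $\bar Y|_{a=0}$ involves $b$. But if
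the $C_{jl}$ are the subtrees of the root of $C_j$, which is black,
\begin{equation}
R_{k-1}(C_j)|_{a=0}=g_{k-1}(C_j)+b\prod_lg_{k-1}(C_{jl})
\end{equation}
has degree exactly one in $b$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:recover}
Let $u\in\{a,b\}$, and let the $C_j$ be $h$-removable. The polynomial
$u\prod_jR_h(C_j)$ determines $u$ and the multiset of the rooted trees $C_j$.
\end{lemma}

\begin{proof}
Its part of lowest degree in $(a,b)$ is $u\prod_jg_h(C_j)$, which gives $u$.
Each $R_h(C_j)$ is irreducible, and becomes a monomial with coefficient $1$
when all the $z_i$ vanish. So the multiset of the $R_h(C_j)$ is determined.
Subtracting from $R_h(C_j)$ its value at $a=b=0$ leaves, by \eqref{eq:R}, a
polynomial of the same kind and of smaller degree. By induction, it determines
$C_j$.
\end{proof}

\subsection{Proof of Theorem \ref{th:LR}}

By Lemma~\ref{lem:prune}, it is enough to reconstruct $\tau$ from the sequence
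of the $Z_k(\tau)$. Let $\mu_0\supseteq\mu_1\supseteq\cdots$ be the greedy
pruning, which deletes at each step all the leaves of the allowed color. Let
$h$ be the first index at which $\mu_h$ is a single vertex $c$.

Every pruning satisfies $\mu_i\subseteq\tau_i$ for $i\le h$. Indeed, assume
that $\mu_{i-1}\subseteq\tau_{i-1}$. As $\mu_{i-1}$ is a tree with at least two
vertices, a leaf of $\tau_{i-1}$ which belongs to $\mu_{i-1}$ is also a leaf of
$\mu_{i-1}$. So if it is deleted from $\tau_{i-1}$, it is absent from $\mu_i$.

This has two consequences. First, $h$ can be read from the $Z_k(\tau)$: it is
the least $k$ for which $Z_k(\tau)$ has a term of degree one in $(a,b)$.
Second, no pruning of length $h$ deletes $c$. Root $\tau$ at $c$, and let the
$C_j$ be the subtrees of $c$. Recording the step at which each vertex is
deleted identifies the prunings of length $h$ with the families of schedules of
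the $C_j$. Therefore,
\begin{equation}
Z_h(\tau)=u\prod_jR_h(C_j),
\end{equation}
where $u$ is the weight of the color of $c$. The greedy pruning shows that the
$C_j$ are $h$-removable, and Lemma~\ref{lem:recover} reconstructs $\tau$.
\qed

\begin{corollary}
Two posets of height one whose Hasse diagrams are trees are isomorphic as soon
as they have the same $P$-partition enumerator.
\end{corollary}

\begin{proof}
Such a poset is a bicolored tree. Let $G$ be an alternating labelling of it.
The coefficients of the enumerator on the fundamental quasi-symmetric functions
count the linear extensions of $G$ by descent set. They determine
$\<D_\alpha,G\>=\alpha(G)$ for every four-term function $\alpha$.
\end{proof}

The same statement for trees of arbitrary height is
\cite[Conjecture~1.2]{ADM}. Our argument does not prove it.

\section{The Loday-Ronco algebra and the L-classes}

\subsection{The \'Ecalle-Chapoton conjecture}

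An \emph{in-tree} is a tree on a set of integers in which each vertex except
the greatest has exactly one greater neighbour, its parent. Its \emph{shape} is
the underlying unlabelled rooted tree.

\begin{theorem}\label{th:EC}
For $F\in\Lie(n)$, the following are equivalent:

\noindent{\rm(i)} $F\in\PBT$;

\noindent{\rm(ii)} the value of $f$ on an in-tree depends only on its shape;

\noindent{\rm(iii)} $F\in\PL$.

\noindent Moreover, $\pi(F)=\sum_\rho f(\rho)\,\rho/|\Aut(\rho)|$ defines an
isomorphism from $\PL$ onto the preLie algebra of rooted trees.
\end{theorem}

\begin{proof}
We already know that (iii) implies (i). Assume (i), and let $i$ and $i+1$ be
incomparable in an in-tree $G$. Their nearest common ancestor $m$ is greater
than $i+1$. Reverse the arcs of the path from $i+1$ to $m$, and call the result
$G^*$. In every linear extension of $G^*$, the letter $m$ lies between $i$ and
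$i+1$. So $\<F,G^*\>=\<F,s_iG^*\>$ by \eqref{eq:pbt}. Reversing the same arcs
on both sides gives $f(G)=f(s_iG)$, which proves (ii).

Let $\mathcal P$ be the graded space of Lie elements satisfying (ii). The map
$\pi$ is injective on $\mathcal P$. Indeed, if a vertex $i$ of a tree has two
greater neighbours $j<k$, then \eqref{eq:three} gives
$f(ij,ik)=f(ij,jk)-f(ik,jk)$. This rewriting increases the sum of the smaller
ends of the edges, and so reduces every tree to in-trees.

Let $F',F''\in\mathcal P$. By \eqref{eq:prelie} and Lemma~\ref{lem:pair}(ii),
the pairing of $F'\triangleright F''$ with an in-tree of shape $\rho$ is
\begin{equation}\label{eq:cut}
\sum_ef'(\rho'_e)f''(\rho''_e),
\end{equation}
where deleting the edge $e$ of $\rho$ leaves a branch $\rho'_e$ and a part
$\rho''_e$ containing the root. So $\mathcal P$ is stable under
$\triangleright$. Up to the factor $1/n!$, $\pi(F)$ is the sum of all labelled
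rooted trees on $[n]$, weighted by $f$. On labelled trees, deleting an edge is
the inverse of a grafting, so that \eqref{eq:cut} says that $\pi$ is a morphism
of preLie algebras. Since $\pi(\G_1)=\bullet$ generates the algebra of rooted
trees, the restriction of $\pi$ to $\PL\subseteq\mathcal P$ is already
surjective. Hence $\PL=\mathcal P$.
\end{proof}

\subsection{PBW coefficients}

Let $\HH$ be the polynomial algebra whose variables are the rooted trees,
graded by the number of vertices. Its monomials are forests. Let $B$ be the
injective linear map which grafts a forest on a new root. For a complete binary
tree $T$, define $U(T)$ and $W(T)$ in $\HH$ as follows. If $T$ is a leaf,
$U(T)=\bullet$ and $W(T)=1$. If $T=T_1\wedge T_2$,
\begin{equation}\label{eq:UW}
W(T)=U(T_1)W(T_2),\qquad U(T)=B(W(T))-U(T_1)B(W(T_2)).
\end{equation}
When $T$ has $n$ leaves, they are homogeneous of respective degrees $n$ and
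$n-1$.

\begin{proposition}\label{prop:coef}
The coefficient of $T(\sigma)$ in $F\in\PL$ is $f(B(W(T)))$, where $f$ is
extended linearly to combinations of rooted trees.
\end{proposition}

\begin{proof}
Let a tree $G$ contain a standard tree $\Gamma$ associated with $T$, on a set
$V$ with minimum $u$ and maximum $v$. We prove two rewriting rules.

(W) If $V$ is joined to its complement only through $v$, then $\Gamma$ can be
replaced by a combination of in-trees on $V$ whose shapes add up to $B(W(T))$.

(U) If $V$ is joined to its complement only by an arc $u\to m$ with $m>v$, then
$\Gamma$ and this arc can be replaced by a combination of forests of in-trees
on $V$, with all roots attached to $m$, whose shapes add up to $U(T)$.

Both are trivial for a leaf. Let $T=T_1\wedge T_2$, so that $\Gamma$ consists
of the standard trees of $T_1$ and $T_2$ joined by $u\to v$. For (W), apply (U)
to $T_1$ with $m=v$, and then (W) to $T_2$. For (U), use
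$f(uv,um)=f(uv,vm)-f(um,vm)$. In the first term, apply (W) to $T$. In the
second one, apply (U) to $T_1$ and (W) to $T_2$. This gives \eqref{eq:UW}.

The result follows from (W) with $V=[n]$, and Proposition~\ref{prop:dual}.
\end{proof}

For example, the coefficient of $[1,[2,3]]$ is $f(B(\bullet\,\bullet))$, and
that of $[[1,2],3]$ is $f(B(B(\bullet)))-f(B(\bullet\,\bullet))$.

\subsection{The L-classes}

An \emph{L-move} replaces a subtree $T_1\wedge(T_2\wedge T_3)$ by
$T_2\wedge(T_1\wedge T_3)$, provided that this subtree is either the whole tree
or the right subtree of a node. These moves generate an equivalence $\equiv_L$,
whose classes are the \emph{L-classes} of \cite{FMNT}.

\begin{theorem}\label{th:L}
Two elements $T(\sigma)$ and $T'(\sigma')$ of the PBW basis have the same
coefficient in every element of $\Lie\cap\PBT$ if and only if $T\equiv_LT'$. In
particular, $\Lie\cap\PBT$ is contained in the span of the sums of L-classes.
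\end{theorem}

\begin{proof}
By Theorem~\ref{th:EC}, $f$ is an arbitrary function on rooted trees. So by
Proposition~\ref{prop:coef}, the two coefficients always agree if and only if
$W(T)=W(T')$.

Let $\approx$ be the equivalence generated by the L-moves which are not made at
the root. Write $T=A_1\wedge(A_2\wedge\cdots(A_k\wedge\text{leaf}))$, so that
$W(T)=U(A_1)\cdots U(A_k)$. By definition of the moves, the L-class of $T$
amounts to the multiset of the $\approx$-classes of the $A_i$. Likewise, the
$\approx$-class of $T_1\wedge T_2$ amounts to the $\approx$-class of $T_1$
together with the L-class of $T_2$. We prove by induction on the size that
\begin{equation}
W(T)=W(T')\iff T\equiv_LT',\qquad U(T)=U(T')\iff T\approx T'.
\end{equation}
The implications from right to left follow from \eqref{eq:UW}. For the
converses, it suffices to show that $W(T)$ determines the multiset of the
$U(A_i)$, and that $U(T_1\wedge T_2)$ determines $U(T_1)$ and $W(T_2)$.

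The \emph{depth} of a forest is the sum of the distances of its vertices to
their roots. Call an element of $\HH$ \emph{monic} if exactly one of its
forests has maximal depth, and this forest has coefficient $1$. Depth is
additive on products, and $B$ increases it by the degree. By induction, $U(T)$
and $W(T)$ are monic, the leading term of $U(T)$ coming from $B(W(T))$.

A homogeneous element of $\HH$ with a nonzero part which is linear in the
variables is irreducible. This applies to $U(T)$, whose linear part is
$B(W(T))$. The first claim now follows from unique factorization. For the
second one, the linear and nonlinear parts of $U(T_1\wedge T_2)$ give
$U(T_1)W(T_2)$ and $U(T_1)B(W(T_2))$, hence the fraction $B(W(T_2))/W(T_2)$.
Its numerator is irreducible and of greater degree than its denominator, so
that it is in lowest terms. As $W(T_2)$ is monic, it is determined, and then so
is $U(T_1)$.
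\end{proof}

We also obtain the refined dimensions conjectured in \cite[Sec.~6.1]{FMNT}.

\begin{corollary}
For $n\ge2$, the intersection of $\PBT_n$ with the span of the $\cT$ such that
$r(T)=k$ has dimension equal to the number of rooted trees with $n$ vertices
and $k+1$ leaves.
\end{corollary}

\begin{proof}
Here, a leaf of a forest is a vertex without children. Define an algebra
endomorphism $\psi$ of $\HH$ by $\psi(\bullet)=\bullet$ and
$\psi(B(X))=B(\psi(X))-\bullet\,\psi(X)$ for nonempty forests $X$. It is
unitriangular with respect to depth, hence invertible. The elements
$U'=\psi^{-1}U$ and $W'=\psi^{-1}W$ satisfy \eqref{eq:UW}, except that
$U'(T)=B(W'(T))$ when $T_2$ is a leaf. As $B$ preserves the number of leaves of
a nonempty forest, it follows by induction that, when $T$ is not a leaf, all
the forests in $U'(T)$ and $W'(T)$ have $r(T)+1$ leaves.

The map $F\mapsto\phi=f\circ B\circ\psi$ is an isomorphism from $\PL_n$ onto
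the dual of $\HH_{n-1}$, and the coefficient of $\cT$ in $F$ is $\phi(W'(T))$.
In particular, the $W'(T)$ span $\HH_{n-1}$. So $F$ is supported on the trees
with $r(T)=k$ if and only if $\phi$ is supported on the forests with $k+1$
leaves.
\end{proof}

\section{Appendix}

\subsection{A conjecture of Chapoton}

Let $\rho$ be a rooted tree, and $v$ a vertex with parent $u$. Denote by
$\rho^v$ and $\rho^u$ the trees obtained by adding a new leaf $w$ as a child of
$v$ and of $u$ respectively. Let $S$ be $\rho$ deprived of the proper
descendants of $v$, and let $S'$ be the subtree of $\rho^v$ rooted at $v$. The
generating function $E_n$ of Chapoton's flows on the chain with $n$ vertices,
by size and exit rate, is given by
\begin{equation}\label{eq:E}
E_0=1,\qquad E_{n+1}=\frac{E_n}{1-t}+b\,\frac{E_n-E_n|_{t=0}}{t}.
\end{equation}
Indeed, each vertex either raises the rate by an arbitrary nonnegative amount,
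or lowers a positive rate by one and has weight $b$.

It is conjectured in \cite[Sec.~2.8]{Cha2} that there exist rational functions
$\FF_\rho$ satisfying
\begin{equation}\label{eq:F}
\FF_{\rho^v}=\FF_{\rho^u}+(1-t)\FF_S\FF_{S'},
\end{equation}
equal to $E_n$ on the chain with $n$ vertices, and to
$b(-t)^{k-2}/(1-t)^{k-1}$ on the corolla with $k\ge2$ leaves. Take
$\K=\mathbb Q(b,t)$, and put
\begin{gather}
\beta_1=b+\frac1{1-t},\qquad
\beta_k=b\Bigl(\frac{-t}{1-t}\Bigr)^{k-2}\quad(k\ge2),\\
\alpha(\tau)=\prod_{v\ \rm black}\beta_{\deg(v)} .
\end{gather}
This is a four-term function, since it depends only on the black degrees.

\begin{theorem}
The functions $\FF_\rho$ exist, and for $n\ge2$,
\begin{equation}
\sum_{|\rho|=n}\FF_\rho\,\frac{\rho}{|\Aut(\rho)|}
=\frac1{1-t}\,\pi(D_\alpha).
\end{equation}
The element $D_\alpha/(n(1-t)E_n)$ is a Lie idempotent of the descent algebra.
\end{theorem}

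\begin{proof}
Let $f=\<D_\alpha,\cdot\,\>$ in each degree, with $f(\bullet)=1$, and put
$\FF_\rho=f(\rho)/(1-t)$. The corolla with $k$ leaves is alternating, so that
$f$ takes on it the required value $\beta_k$.

Let $G$ be the union of two subtrees $G_1$ and $G_2$ whose only common vertex
is a source of $G$. We claim that $f(G)=f(G_1)f(G_2)$. Applied from left to
right, \eqref{eq:three} increases the sum of the lengths $j-i$ of the arcs, and
so reduces each of $G_1$ and $G_2$ to a sum of alternating trees. A source
remains a source throughout. The claim follows from Lemma~\ref{lem:alt}, as
$\alpha$ is multiplicative under gluing at a white vertex.

Label $\rho^v$ as an in-tree, and apply \eqref{eq:three} to $w\to v\to u$. One
of the resulting trees is $\rho^u$. The other one is the union of a copy of $S$
and a copy of $S'$, glued at the source $w$. By Lemma~\ref{lem:iso},
$f(\rho^v)=f(\rho^u)+f(S)f(S')$, which is \eqref{eq:F}.

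It remains to treat the chains, on which $f$ equals $\sum_T\alpha(\tau(T))$ by
Proposition~\ref{prop:ribbon}. Let $y=\sum_{n\ge1}f(\text{chain}_n)z^n$.
Decomposing $T$ along its rightmost branch gives
$y=z(1+\sum_{k\ge1}\beta_ky^k)$. For $Y=y/(1-t)$, this becomes
\begin{equation}\label{eq:Y}
Y=z(1+Y)\Bigl(\frac1{1-t}+\frac{bY}{1+tY}\Bigr).
\end{equation}
Put $Y_0=(1-t)Y/(1+tY)$. Then \eqref{eq:Y} gives $Y_0=z(1+Y_0)(1+bY_0)$. So
$Y_0$ does not depend on $t$, and $Y_0=Y|_{t=0}$. Since
$(Y-Y_0)/t=Y(1+Y)/(1+tY)$, Equation~\eqref{eq:Y} can be written as
\begin{equation}
Y=z\Bigl(\frac{1+Y}{1-t}+b\,\frac{Y-Y_0}{t}\Bigr),
\end{equation}
which is \eqref{eq:E}. Hence $\sum_T\alpha(\tau(T))=(1-t)E_n$, and the last
assertion follows from Theorem~\ref{th:main}.
\end{proof}

\subsection{Connected flows}

At $t=0$, \eqref{eq:F} and the values on corollas are the recursion and the
initial values of the series of connected flows of \cite{Cha2}. The PBW
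expansion of the corresponding idempotents, one of those asked for in
\cite[Sec.~5]{FMNT}, is therefore proportional to
\begin{equation}
\sum_T(1+b)^{m_1(T)}\,b^{m_2(T)}\,\cT .
\end{equation}
The sum runs over the trees whose maximal right branches have at most two
internal nodes, and $m_i(T)$ is the number of these branches having $i$
internal nodes. The other conjectural family of \cite{Cha2}, denoted there by
${\sf Z}_n$, is not treated here.

\end{document}
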